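\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\X}{\mathbf X}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathbb H}
\newcommand{\capa}{{\rm cap}\,}
\newcommand{\sect}[1]{\par\bigskip{\bf\large #1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\par\medskip{\bf #1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\begin{center}
{\Large\bf Duality for interior capacities of condensers\\ with respect to arbitrary\\ positive definite kernels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small{\bf Abstract.} N.~Zorii proved that the interior capacity of a condenser is the least energy of a measure whose potential satisfies certain inequalities on the plates. She assumed that the kernel is consistent, that it is bounded between plates of opposite signs, and that the weight is bounded away from zero. We show that the equality of the extremal values needs no consistency. We replace the other two assumptions by one weaker inequality, which is necessary and sufficient for duality to hold for all condensers with at most countably many plates lying in a given pair of sets. Without any assumption duality fails, even for two plates and the Newton kernel. It is restored, together with solvability, in the completion of the space of measures of finite energy. Under the domination principle we obtain exact criteria for an individual condenser. We also characterize the strong completeness of the spaces of measures associated with a condenser, and answer a question of Zorii in the negative.}

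\sect{1. Introduction}

The purpose of this paper is to find the limits of the duality theory for interior capacities of condensers developed in~\cite{Z1}. We follow \cite{B} for measures and integration, and \cite{F} for potentials.

Let $\X$ be a locally compact Hausdorff space. A {\it kernel\/} is a symmetric lower semicontinuous function $\kappa:\X\times\X\to(-\infty,\infty]$, nonnegative if $\X$ is not compact. Potentials and mutual energies of Radon measures are written
$$\kappa(x,\nu):=\int\kappa(x,y)\,d\nu(y),\qquad \kappa(\nu,\mu):=\int\kappa\,d(\nu\otimes\mu).$$
Throughout, $\kappa$ is {\it positive definite}. Thus the space $\E$ of all $\nu$ with $\kappa(|\nu|,|\nu|)<\infty$ is pre-Hilbert, with the seminorm $\|\nu\|:=\kappa(\nu,\nu)^{1/2}$ defining the {\it strong\/} topology. Let $\E^+$ be its positive cone. The kernel is {\it consistent\/} if $\kappa(\nu_s,\mu)\to\kappa(\nu,\mu)$ for all $\mu\in\E$ whenever a strongly bounded net $(\nu_s)\subset\E^+$ tends vaguely to~$\nu$. It is {\it perfect\/} if, moreover, $\|\cdot\|$ is a norm.

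Extending work of H.~Cartan~\cite{C}, B.~Fuglede \cite[Th.~4.1]{F} expressed the interior capacity of a set, for a consistent kernel, as the least energy of a measure with potential at least~$1$ nearly everywhere in the set. Zorii \cite[Theorems~2--4]{Z1} found the counterpart for condensers. Besides consistency she assumed that, if negative plates are present, then
\begin{equation}\label{old}
\inf_{A^+\cup A^-}g>0\qquad\mbox{and}\qquad\sup_{A^+\times A^-}\kappa<\infty.
\end{equation}
Here $g$ is the weight, and $A^+$, $A^-$ are the unions of the positive and of the negative plates, required to have disjoint closures.

Assumptions of the same kind remain in the extension to countably many plates \cite{Z2}, and in later versions of the underlying completeness theorem \cite[Th.~1.2]{Z3}. Even for a single noncompact set, the dual characterizations known to us use consistency; see \cite{F,Z4}. For Riesz kernels of order at most~$2$ and touching plates, it is known that natural signed measures may have no finite energy \cite[Appendix]{DF}. This led Fuglede and Zorii \cite{FZ1,FZ2} to minimize a weaker energy for two-plate condensers.

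One would like the duality theorem to hold with no assumption beyond positive definiteness. We show that consistency is indeed superfluous for the equality of the extremal values, and we find the exact condition that replaces (\ref{old}) (Theorem~1). The unconditional statement is false in~$\E$ (Theorem~2) and true in the completion of~$\E$ (Theorem~3). For Riesz kernels of every order and $\inf g>0$, the solution in the completion is represented by a Radon measure, however the plates touch or overlap (Theorem~4). Theorem~5 treats an individual condenser under the domination principle, and Theorem~6 characterizes strong completeness. The results are stated in Sec.~4--6 and proved in Sec.~7--13.

\sect{2. Preliminaries: measures, potentials, and the completion}

{\bf 2.1.} Fix a continuous function $g:\X\to(0,\infty)$ and write $m(\tau):=\int g\,d\tau$. For $E\subset\X$, let $\mathfrak M^+(E)$ be the cone of positive measures concentrated on~$E$, and put
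$$\E^+(E):=\mathfrak M^+(E)\cap\E,\qquad \E_g^+(E):=\{\tau\in\E^+(E):\ m(\tau)<\infty\}.$$
A measure in $\E^+_g(E)$ is carried by countably many compact subsets of~$E$.

We use the following standard facts \cite{B,F}. The energy and $m$ are vaguely lower semicontinuous on positive measures, and vaguely bounded sets are relatively compact. For a perfect kernel, $\E^+$ is strongly complete and its strongly bounded subsets are vaguely bounded.

A set has interior capacity zero if and only if none of its compact subsets carries a nonzero measure from $\E^+$ \cite[Lemma~2.3.1]{F}. {\it Nearly everywhere\/} (n.\,e.) means outside such a set. Hence an inequality between Borel functions holds n.\,e.\ in $E$ if and only if it holds $\tau$-almost everywhere for each $\tau\in\E_g^+(E)$. It suffices to test those $\tau$ whose support is a compact subset of~$E$.

\head{2.2.} Choose $t\ge1$ so that
$$k(x,y):=\kappa(x,y)+t\,g(x)g(y)\ge g(x)g(y).$$
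This is possible because either $\kappa\ge0$ or $\X$ is compact. A positive measure has finite $k$-energy exactly when it belongs to $\E_g^+(\X)$. On the span of this cone, $\|\nu\|_k^2:=k(\nu,\nu)=\|\nu\|^2+t\,m(\nu)^2$. Since $k\ge0$,
\begin{equation}\label{k}
m(\tau)\le\|\tau\|_k,\qquad\|\varphi\tau\|\le\|\varphi\tau\|_k\le\|\tau\|_k
\end{equation}
for $\tau\in\E_g^+(\X)$ and Borel $\varphi$ with $|\varphi|\le1$.

Also, $\|\tau-\tau'\|_k^2\le\|\tau\|_k^2-\|\tau'\|_k^2$ if $0\le\tau'\le\tau$. With monotone convergence this gives two facts. Each $\tau\in\E_g^+(E)$ is the limit in $\|\cdot\|_k$ of its restrictions to compact subsets of~$E$. A series of elements of $\E_g^+(E)$ with $\|\cdot\|_k$-bounded partial sums converges in $\|\cdot\|_k$ to its sum, which lies in $\E_g^+(E)$.

\head{2.3.} Let $\HH$ be the Hilbert space obtained by completing $\E$ modulo the measures of seminorm zero, with scalar product $\langle\cdot,\cdot\rangle$. A measure and its image in $\HH$ are denoted by the same letter.

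\head{Lemma 1.} {\it For each $h\in\HH$ there is a finite Borel function $U^h$, unique nearly everywhere, such that for all $\tau\in\E_g^+(\X)$,
\begin{equation}\label{U}
\int|U^h|\,d\tau\le\|h\|\,\|\tau\|_k,\qquad\int U^h\,d\tau=\langle h,\tau\rangle.
\end{equation}
If $\nu\in\E$, then $U^\nu=\kappa(\cdot,\nu)$ nearly everywhere.}

\head{Proof.} For $\nu\in\E$, the potential is $\tau$-integrable and satisfies the equality by Fubini's theorem. The inequality follows from (\ref{k}), with $\varphi$ the sign of the potential. In general, write $h=\sum\nu_n$ with $\nu_n\in\E$ and $\sum\|\nu_n\|<\infty$. Let $U^h:=\sum\kappa(\cdot,\nu_n)$ where the terms are finite and the series converges, and $U^h:=0$ elsewhere. For every $\tau$ the series converges $\tau$-a.\,e.\ and in $L^1(\tau)$, which gives~(\ref{U}). Uniqueness follows by restricting $\tau$ to Borel sets.

\sect{3. Condensers, their capacities, and the dual problems}

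{\bf 3.1.} Let $I$ be a nonempty finite or countable set, split into disjoint parts $I^+$ and~$I^-$, and put $\alpha_i:=\pm1$ for $i\in I^\pm$. A {\it condenser\/} is any family $\A=(A_i)_{i\in I}$ of nonempty subsets of~$\X$, its {\it plates}. Neither disjointness nor local finiteness is required. Write $A^\pm:=\bigcup_{i\in I^\pm}A_i$, $A:=A^+\cup A^-$, and $\overline\A:=(\overline{A_i})_{i\in I}$. A {\it vector of charges\/} is a family $a=(a_i)_{i\in I}$ with $a_i>0$ and $|a|:=\sum a_i<\infty$.

Let $\E(\A)$ consist of all $\mu=(\mu^i)_{i\in I}$, $\mu^i\in\E^+(A_i)$, for which the sums $\mu^\pm:=\sum_{i\in I^\pm}\mu^i$ belong to~$\E^+$. In seminorms and scalar products, $\mu$ stands for $R\mu:=\mu^+-\mu^-$. The subclasses defined by $m(\mu^i)=a_i$ for all~$i$, and by $m(\mu^i)\le a_i$ for all~$i$, are denoted by $\E(\A,a,g)$ and $\E(\A,\le\!a,g)$. Elements of $\E(\A,a,g)$ are called {\it admissible}.

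For any class $\mathcal H$ put $\|\mathcal H\|:=\inf_{h\in\mathcal H}\|h\|$, with $\inf\varnothing=\infty$. The $\mathcal H$-{\it problem\/} is {\it solvable\/} if this infimum is attained. As in \cite{Z1,Z2}, the {\it interior capacity\/} is
$$\capa\A:=\|\E(\A,a,g)\|^{-2}\in[0,\infty].$$

\head{3.2.} Let $\Gamma_\HH$ be the set of all $h\in\HH$ for which there is $c\in\ell^1(I)$ with
\begin{gather}
\alpha_ia_iU^h(x)\ge c_i\,g(x)\quad\mbox{n.\,e. in }A_i,\quad i\in I,\label{adm1}\\
\sum_{i\in I}c_i\ge1.\label{adm2}
\end{gather}
The two dual classes of \cite{Z1} are
$$\hat\Gamma:=\{\nu\in\E:\ \nu\in\Gamma_\HH\},\qquad\Gamma:=\{\mu\in\E(\overline\A):\ R\mu\in\hat\Gamma\}.$$
We also consider the class $\Gamma_0$ of all $\nu\in\hat\Gamma$ of the form $\tau^+-\tau^-$ with $\tau^\pm\in\E_g^+(A^\pm)$. Such $\tau^\pm$ can be split among the closed sets $\overline{A_i}$, $i\in I^\pm$, so
\begin{equation}\label{chain}
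\|\Gamma_\HH\|\le\|\hat\Gamma\|\le\|\Gamma\|\le\|\Gamma_0\|.
\end{equation}

\sect{4. Duality in the class of measures of finite energy}

{\bf 4.1.} The following condition limits the cancellation between the energies of opposite charges.

\head{Definition 1.} A pair $(F^+,F^-)$ of subsets of $\X$ has property $(N)$ if there is $L\in(0,\infty)$ such that
$$\|\tau^+\|\le L\bigl(\|\tau^+-\tau^-\|+m(\tau^+)+m(\tau^-)\bigr)\quad\mbox{for all }\tau^\pm\in\E_g^+(F^\pm).$$
It has property $(N_0)$ if $\|\tau^+\|\le L\|\tau^+-\tau^-\|$ for some $L$ and all $\tau^\pm\in\E^+(F^\pm)$.\medskip

In both cases the same bound holds for $\|\tau^-\|$, with $L+1$ in place of~$L$. Our main result is proved in Sec.~9 and~10.

\head{Theorem 1.} {\it Let $\kappa$ be any positive definite kernel, and let $F^+,F^-\subset\X$ be arbitrary. The following are equivalent.

{\rm(a)} The pair $(F^+,F^-)$ has property $(N)$.

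{\rm(b)} For every condenser with $A^\pm\subset F^\pm$ and every vector of charges,
$$\capa\A=\|\hat\Gamma\|^2=\|\Gamma\|^2=\|\Gamma_0\|^2.$$

{\rm(c)} For all these condensers and vectors of charges, $\capa\A=\|\hat\Gamma\|^2$.

If they hold, $\kappa$ is consistent, and $0<\capa\A<\infty$, then the $\hat\Gamma$- and $\Gamma$-problems are solvable.}

\head{Corollary 1.} {\it The equalities in\/ {\rm(b)} hold for every positive definite kernel if $I^-=\varnothing$, or if $\kappa(x,y)\le Mg(x)g(y)$ on $A^+\times A^-$ for some $M\ge0$. In particular, they hold under\/~{\rm(\ref{old})}.}

\head{Proof.} We have $\|\tau^+\|^2\le\|\tau^+-\tau^-\|^2+2M\,m(\tau^+)m(\tau^-)$, which gives~$(N)$.

\head{Remark 1.} Property $(N)$ allows the plates to touch. Take the Newton kernel in $\mathbb R^n$, $n\ge3$, and closed cones $F^\pm$ meeting only at their vertex~$0$. Let $\varphi$ be smooth and homogeneous of degree zero on $\mathbb R^n\setminus\{0\}$, equal to $1$ on $F^+$ and to $0$ on~$F^-$. For $u\in C_0^\infty(\mathbb R^n\setminus\{0\})$, Hardy's inequality gives $\|\nabla(\varphi u)\|_{L^2}\le{\rm const}\,\|\nabla u\|_{L^2}$, and so
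$$\int u\,d\tau^+=\int\varphi u\,d(\tau^+-\tau^-)\le{\rm const}\,\|\nabla u\|_{L^2}\,\|\tau^+-\tau^-\|.$$
Taking the supremum over $\|\nabla u\|_{L^2}\le1$ yields $(N_0)$. Thus Theorem~1 applies with every~$g$, although both conditions in (\ref{old}) may fail.

\head{Remark 2.} Without consistency the infimum need not be attained, so duality cannot be derived from solvability as it is in~\cite{Z1}. Let $\kappa(x,y)=1+|x-y|^{-1}$ on $\mathbb R^3$, with the single plate $A_1=\mathbb R^3$ and $g=a_1=1$. Then $\capa\A=1$, and unit uniform distributions on expanding spheres are minimizing. By Theorem~3 below, a solution of the $\hat\Gamma$-problem would be their strong limit. It would have total charge~$1$ and Newton energy~$0$, which is impossible.

\head{4.2.} The condenser used to prove (c)$\,\Rightarrow\,$(a) has infinitely many plates and capacity zero, and $(N)$ is not asserted to be necessary for one fixed condenser. However, duality can also fail for two plates and positive finite capacity. In fact, neither half of (\ref{old}) can simply be deleted.

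\head{Theorem 2.} {\it For the Newton kernel in $\mathbb R^3$ there are disjoint closed plates $A_1$, $A_2$ of opposite signs and a weight $g$ such that, for $a=(1,1)$,
$$\capa\A=1,\qquad\hat\Gamma=\varnothing,$$
and $\E(\A)$ is not strongly complete. One can arrange either that $g\equiv1$, or that ${\rm dist}\,(A_1,A_2)>0$.}

\sect{5. The dual problem for an individual condenser}

{\bf 5.1.} Property $(N)$ is not assumed in this section. Let $W$ be the closure of $R\E(\A,a,g)$ in $\HH$ for the topology $\sigma(\HH,\E)$ defined by the functionals $\langle\cdot,\nu\rangle$, $\nu\in\E$.

\head{Theorem 3.} {\it For every positive definite kernel and every condenser with $\capa\A>0$,
\begin{equation}\label{values}
\|\Gamma_\HH\|^2=\capa\A,\qquad\|\hat\Gamma\|^2=\|W\|^{-2}.
\end{equation}
If also $\capa\A<\infty$, the $\Gamma_\HH$-problem has a unique solution~$\omega$. It equals $\xi\,\capa\A$, where $\xi$ is the common limit in $\HH$ of all minimizing sequences of the $\E(\A,a,g)$-problem. The numbers $c_i$ satisfying\/ {\rm(\ref{adm1})} and\/ {\rm(\ref{adm2})} for $h=\omega$ are unique, and their sum is~$1$.}\medskip

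Following \cite{Z1}, we call these numbers the {\it capacitary constants\/} and denote them by~$C_i$.

\head{5.2.} Consider the following property.\smallskip

$(P)$ {\it Every compact set of nonzero capacity carries a nonzero measure $\tau\ge0$ whose potential is finite and continuous on~$\X$, and such that $\kappa(\cdot,\tau)/g$ vanishes at infinity on~$\overline A$.}\smallskip

By Lusin's theorem and the continuity principle \cite[Ch.~I]{L}, it holds for all Riesz kernels $|x-y|^{\beta-n}$, $0<\beta<n$, provided $\inf_Ag>0$.

\head{Theorem 4.} {\it Suppose $(P)$ holds and $0<\capa\A<\infty$. Then there are $\gamma^i\in\mathfrak M^+(\overline{A_i})$ with $m(\gamma^i)\le a_i\,\capa\A$ such that the potential of the Radon measure $\sum\alpha_i\gamma^i$ is well defined and equal to $U^\omega$ nearly everywhere.}

\head{Remark 3.} Measures of compact support are dense in~$\E$, so $U^h$ determines~$h$. Let us assign the generalized energy $\|h\|^2$ to a Radon measure whose potential equals $U^h$ nearly everywhere. By Theorems~3 and~4, under $(P)$ the dual problem for this energy has value $\capa\A$ and is solvable among Radon measures. No separation of the plates is needed. The idea of weakening the energy for touching plates is due to Fuglede and Zorii \cite{FZ1,FZ2}, and the use of the completion goes back to J.~Deny~\cite{D}.

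\head{5.3.} The {\it domination principle\/} says that, for $\tau,\rho\in\E^+$, the inequality $\kappa(\cdot,\tau)\le\kappa(\cdot,\rho)$ holds everywhere once it holds $\tau$-a.\,e. The Newton and Green kernels, and the Riesz kernels with $\beta\le2$, are perfect and satisfy it; see \cite{L,Z4}.

Let $Q$ be the set of all $c\in\ell^1(I)$ such that (\ref{adm1}) is satisfied by some measure from~$\E$, however large its energy.

\head{Theorem 5.} {\it Let $\kappa\ge0$ be perfect and satisfy the domination principle, and let $0<\capa\A<\infty$. Then $\|\hat\Gamma\|^2=\capa\A$ if and only if $(C_i)_{i\in I}$ lies in the closure of $Q$ in~$\ell^1(I)$. This equality holds with the infimum attained if and only if $(C_i)_{i\in I}\in Q$.}\medskip

The condition $c\in Q$ is an analogue of Mokobodzki's condition for two-obstacle problems and stopping games, which asks for a difference of potentials between the obstacles; cf.~\cite{Za}.

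\sect{6. On the strong completeness}

The proofs in \cite{Z1} rest on the completeness of $\E(\A,\le\!a,g)$ under~(\ref{old}). Remark~21 there asks whether the whole of $\E(\A)$ is complete for a perfect kernel when plates of both signs are present.

\head{Theorem 6.} {\it Let $\kappa$ be perfect, and let $\A$ have finitely many plates, all closed, with $A^+\cap A^-=\varnothing$. Then $\E(\A,\le\!a,g)$ is strongly complete if and only if $(A^+,A^-)$ has property~$(N)$. The space $\E(\A)$ is strongly complete if and only if $(A^+,A^-)$ has property~$(N_0)$.}

\head{Remark 4.} Since $\E(\A)$ does not depend on~$g$, the second case of Theorem~2 answers the question in the negative, even for the Newton kernel and under~(\ref{old}). In particular, the positive answer for Riesz kernels indicated in \cite[Remark~21]{Z1} cannot hold with energy defined as it is there and here. In our example the limit has finite energy only in Deny's sense.

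\sect{7. Proof of Theorem 3}

Put $\E_i:=\{\tau\in\E_g^+(A_i):m(\tau)=a_i\}$ and, for $h\in\HH$,
$$c_i(h):=\inf_{\tau\in\E_i}\alpha_i\langle h,\tau\rangle,\qquad p(h):=\inf_{\mu\in\E(\A,a,g)}\langle h,\mu\rangle.$$
By Lemma~1 and Sec.~2.1, (\ref{adm1}) means exactly that $c_i\le c_i(h)$ for all~$i$.

\head{Lemma 2.} {\it Let $\capa\A>0$. If $p(h)>-\infty$, then $\sum c_i(h)$ converges absolutely to~$p(h)$. Moreover, $\Gamma_\HH=\{h:p(h)\ge1\}$.}

\head{Proof.} For admissible $\mu$, (\ref{U}) gives $\langle h,\mu\rangle=\sum\alpha_i\langle h,\mu^i\rangle$ and
\begin{equation}\label{abs}
\sum_{i\in I}|\langle h,\mu^i\rangle|\le\|h\|\,\|\mu^++\mu^-\|_k.
\end{equation}
The numbers $\alpha_i\langle h,\mu^i\rangle-c_i(h)$ are nonnegative. Replacing finitely many $\mu^i$ by other elements of $\E_i$ keeps $\mu$ admissible, so each finite sum of these numbers is at most $\langle h,\mu\rangle-p(h)$. Hence $\sum c_i(h)$ converges absolutely, and $p(h)\le\sum c_i(h)\le\langle h,\mu\rangle$. Taking the infimum over $\mu$ proves the first claim. It follows that $p(h)\ge1$ implies $h\in\Gamma_\HH$. The converse follows by summing $c_i\le\alpha_i\langle h,\mu^i\rangle$.\medskip

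The rest is standard convexity. Let $\xi$ be the element of least norm in the norm closure of the convex set $R\E(\A,a,g)$ in~$\HH$. Every minimizing sequence converges to~$\xi$, and
\begin{equation}\label{xi}
p(\xi)=\|\xi\|^2=1/\capa\A.
\end{equation}
For $h\in\Gamma_\HH$, Lemma~2 gives $\langle h,\xi\rangle\ge1$. If $\capa\A=\infty$, then $\xi=0$ and so $\Gamma_\HH=\varnothing$. Otherwise $\omega:=\xi\,\capa\A$ satisfies $p(\omega)=1$ and $\|\omega\|^2=\capa\A$, while
\begin{equation}\label{conv}
\|h-\omega\|^2\le\|h\|^2-\capa\A\quad\mbox{for all }h\in\Gamma_\HH.
\end{equation}
Thus $\omega$ is the unique solution. Its constants satisfy $c_i\le c_i(\omega)$ and $\sum c_i\ge1=\sum c_i(\omega)$, so $c_i=c_i(\omega)$.

It remains to prove the second equality in~(\ref{values}). If $\nu\in\hat\Gamma$, then $\langle\cdot,\nu\rangle\ge1$ on~$W$, whence $\|\hat\Gamma\|\ge1/\|W\|$. If $0<s<\|W\|$, the ball $\{\|h\|\le s\}$ is $\sigma(\HH,\E)$-compact and disjoint from the closed convex set~$W$. Strict separation gives $\nu\in\E$ with $p(\nu)>s\|\nu\|$. Then $\nu/p(\nu)\in\hat\Gamma$, so $\|\hat\Gamma\|\le1/s$. This completes the proof.

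\sect{8. Majorization by potentials of measures}

To pass from $\omega$ to a measure, we approximate it strongly and then correct the error by a measure of small energy. The corrections come from completeness in variation, which holds for every kernel.

We use Ekeland's principle~\cite{E}: if $\Phi\not\equiv\infty$ is lower semicontinuous and bounded below on a complete metric space $(Y,d)$, then for each $\varepsilon>0$ there is $y\in Y$ with $\Phi(y)<\infty$ and $\Phi(z)\ge\Phi(y)-2\varepsilon\,d(y,z)$ for all $z\in Y$.

\head{Lemma 3.} {\it Let $E\subset\X$ and $b\ge0$, and let $f:\X\to[0,\infty)$ be a Borel function with $\int f\,d\tau\le b\|\tau\|_k$ for all $\tau\in\E_g^+(E)$. For every $b'>b$ there is $\sigma\in\E_g^+(E)$ such that $\|\sigma\|_k\le b'$ and}
$$k(\sigma,\tau)\ge\int f\,d\tau\quad\mbox{\it for all }\tau\in\E_g^+(E).$$

{\bf Proof.} If $\E_g^+(E)=\{0\}$, take $\sigma=0$. Otherwise fix $\rho\in\E_g^+(E)$ with $m(\rho)=1$. Let $Y$ consist of all $\tau\in\mathfrak M^+(E)$ with $\int(f+g)\,d\tau<\infty$, and put
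$$d(\tau,\tau'):=\int(f+g)\,d|\tau-\tau'|.$$
This metric is complete. Indeed, the terms of a Cauchy sequence $(\tau_n)$ have densities with respect to $\tau_*:=\sum2^{-n}\tau_n\in Y$, and these converge in $L^1((f+g)\tau_*)$. Convergence in $Y$ implies vague convergence. Hence
$$\Phi(\tau):=k(\tau,\tau)-2\int f\,d\tau\in[-b^2,\infty]$$
is lower semicontinuous on~$Y$.

Let $\sigma_0$ be the point given by Ekeland's principle for $\varepsilon\in(0,1)$; it lies in $\E_g^+(E)$. Compare it with $\sigma_0+s\tau$, where $\tau\in\E_g^+(E)\subset Y$, and with $(1-s)\sigma_0$. Letting $s\downarrow0$, we get
\begin{gather*}
k(\sigma_0,\tau)\ge(1-\varepsilon)\int f\,d\tau-\varepsilon\,m(\tau),\\
\|\sigma_0\|_k^2\le(1+\varepsilon)\int f\,d\sigma_0+\varepsilon\,m(\sigma_0)\le\bigl((1+\varepsilon)b+\varepsilon\bigr)\|\sigma_0\|_k.
\end{gather*}
Since $k(\rho,\tau)\ge m(\tau)$, the measure $\sigma:=(\sigma_0+\varepsilon\rho)/(1-\varepsilon)$ is as required when $\varepsilon$ is small.\medskip

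A correction on one side of the condenser disturbs the other side, so we correct alternately. The scheme is modelled on the classical construction of condenser measures by repeated balayage (cf.~\cite{K}), with Lemma~3 in place of balayage.

\head{Lemma 4.} {\it Let $(F^+,F^-)$ have property $(N)$. There is $D<\infty$ such that for every $h\in\HH$ one can find $\sigma^\pm\in\E_g^+(F^\pm)$ with $\|\sigma^\pm\|_k\le D\|h\|$ and}
\begin{equation}\label{maj}
\pm\kappa(\sigma^+-\sigma^-,\tau)\ge|\langle h,\tau\rangle|-tD\|h\|\,m(\tau)\quad\mbox{\it for all }\tau\in\E_g^+(F^\pm).
\end{equation}

{\bf Proof.} Let $\tau^\pm\in\E_g^+(F^\pm)$ with $\|\tau^\pm\|_k=1$, and define $\delta\ge0$ by
$$\delta^2:=2-2\kappa(\tau^+,\tau^-)=\|\tau^+-\tau^-\|^2+t\,m(\tau^+)^2+t\,m(\tau^-)^2.$$
By $(N)$, $1\le\|\tau^+\|+\sqrt t\,m(\tau^+)\le(3L+1)\delta$. With $\theta:=1-\frac12(3L+1)^{-2}$, homogeneity gives
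\begin{equation}\label{angle}
\kappa(\tau^+,\tau^-)\le\theta\,\|\tau^+\|_k\|\tau^-\|_k\quad\mbox{for all }\tau^\pm\in\E_g^+(F^\pm).
\end{equation}

Fix $q\in(\theta,1)$. We may assume $h\ne0$. We construct $\sigma_n^\pm\in\E_g^+(F^\pm)$, $n\ge0$, such that $\|\sigma_n^\pm\|_k\le2q^n\|h\|$ and, for all $\tau\in\E_g^+(F^\pm)$,
$$k(\sigma_0^\pm,\tau)\ge|\langle h,\tau\rangle|,\qquad k(\sigma_{n+1}^\pm,\tau)\ge\kappa(\sigma_n^\mp,\tau).$$
By (\ref{U}), Lemma~3 with $f=|U^h|$ yields $\sigma_0^\pm$. Given $\sigma_n^\mp$, let $f$ be the positive part of $U^{\sigma_n^\mp}$ and $B:=\{f>0\}$. By (\ref{angle}) and~(\ref{k}),
$$\int f\,d\tau=\kappa(\sigma_n^\mp,\tau|_B)\le2\theta q^n\|h\|\,\|\tau\|_k,\qquad\tau\in\E_g^+(F^\pm),$$
so Lemma~3 yields $\sigma_{n+1}^\pm$.

Put $\sigma^\pm:=\sum_n\sigma_n^\pm$ and $D:=2/(1-q)$. By Sec.~2.2, $\sigma^\pm\in\E_g^+(F^\pm)$, $\|\sigma^\pm\|_k\le D\|h\|$, and
$$\kappa(\sigma^\pm,\tau)+t\,m(\sigma^\pm)m(\tau)=k(\sigma^\pm,\tau)\ge|\langle h,\tau\rangle|+\kappa(\sigma^\mp,\tau).$$
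As $m(\sigma^\pm)\le D\|h\|$, this proves~(\ref{maj}).

\sect{9. Proof of the equivalences in Theorem 1}

{\bf 9.1.} Assume (a). By (\ref{chain}) and Theorem~3, (b) will follow from
\begin{equation}\label{goal}
\|\Gamma_0\|^2\le\capa\A.
\end{equation}
This is trivial if $\capa\A=\infty$. Suppose first that $0<\capa\A<\infty$. Take an admissible $\mu$, and put $h:=\xi-R\mu$ and $\delta:=\|h\|$. With $\sigma^\pm$ from Lemma~4 for the pair $(A^+,A^-)$, let
$$\nu:=(\mu^++\sigma^+)-(\mu^-+\sigma^-).$$
Then $\|\nu\|\le\|\xi\|+(1+2D)\delta$. For any admissible $\lambda$, apply (\ref{maj}) to $\lambda^+$ and to $\lambda^-$ and add. By (\ref{xi}),
$$\kappa(\nu,\lambda)\ge\kappa(\mu,\lambda)+\langle h,\lambda\rangle-tD|a|\delta\ge\|\xi\|^2-tD|a|\delta.$$
For small $\delta$, Lemma~2 therefore shows that $\nu/(\|\xi\|^2-tD|a|\delta)\in\Gamma_0$. Since $\delta$ can be made arbitrarily small, $\|\Gamma_0\|\le1/\|\xi\|$, which is~(\ref{goal}).

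\head{9.2.} Now let $\capa\A=0$. If some $\E_j$ is empty, then $A_j$ has capacity zero, and $0\in\Gamma_0$ with $c_j=1$ and all other $c_i=0$. Otherwise $I$ must be infinite, say $I=\mathbb N$.

Form a finite condenser $\A_n$ by keeping $A_1,\dots,A_n$ and merging the remaining plates of each sign into one plate, their charges being added. Then $\capa\A_n>0$. Moreover, $\Gamma_0(\A_n)\subset\Gamma_0(\A)$: divide the constant of a merged plate in proportion to the charges. By Sec.~9.1, it suffices to prove $\inf_n\capa\A_n=0$.

If this fails, there are $\mu_n$, admissible for $\A_n$, with bounded energies. By $(N)$ and (\ref{k}), there is $M<\infty$ such that
$$\|\mu_n^1+\dots+\mu_n^j\|_k\le M\quad\mbox{for all }j\le n.$$
Pass to a subsequence along which each $\mu_n^i$ converges weakly, say to~$\xi^i$, in the Hilbert completion for $\|\cdot\|_k$. Then $\|\xi^1+\dots+\xi^j\|_k\le M$ for all~$j$. Since $\E_i$ is convex, there is $\tau^i\in\E_i$ with $\|\tau^i-\xi^i\|_k\le2^{-i}$. The partial sums of $\sum\tau^i$ are bounded by $M+1$. By Sec.~2.2, $(\tau^i)_{i\in I}$ is admissible for~$\A$, contrary to $\capa\A=0$. Thus (a) implies~(b).

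\head{9.3.} Clearly (b) implies (c). Suppose (a) fails. By homogeneity and Sec.~2.2, there are $\tau_n^\pm\in\E^+$, $n\ge1$, with compact supports in $F^\pm$, such that
$$\|\tau_n^+\|>n,\qquad\|\tau_n^+-\tau_n^-\|+m(\tau_n^+)+m(\tau_n^-)<2^{-n}.$$
In particular, $\tau_n^-\ne0$.

Fix $n$. By vague lower semicontinuity, there are $\varepsilon>0$ and finitely many continuous functions $\varphi_j$ of compact support such that $\kappa(\rho,\rho)>n^2$ whenever $\rho\ge0$ and $|\rho(\varphi_j)-\tau_n^+(\varphi_j)|<\varepsilon$ for all~$j$. Partition the support of $\tau_n^+$ into finitely many Borel sets $B$ on which every $\varphi_j/g$ has oscillation at most~$\varepsilon$. Take each $B$ with $\tau_n^+(B)>0$ as a positive plate of charge $\int_Bg\,d\tau_n^+$. Take the support of $\tau_n^-$ as a negative plate of charge $m(\tau_n^-)$. Let $\A$ consist of the plates from all stages~$n$. Their charges are summable.

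Suppose $\mu$ is admissible, and let $\rho$ be the sum of its positive coordinates of stage~$n$. Then $|\rho(\varphi_j)-\tau_n^+(\varphi_j)|\le\varepsilon\,m(\tau_n^+)<\varepsilon$. Hence $\|\mu^+\|_k\ge\|\rho\|>n$ for every~$n$, which is impossible. So $\capa\A=0$.

On the other hand, for $\nu\in\hat\Gamma$, integrating (\ref{adm1}) against the measures $\tau_n^+|_B$ and $\tau_n^-$ gives
$$1\le\sum_ic_i\le\sum_n\kappa(\nu,\tau_n^+-\tau_n^-)\le\|\nu\|.$$
Thus $\|\hat\Gamma\|\ge1$, and (c) fails.

\sect{10. Proof of the solvability in Theorem 1 and of Theorem 4}

Let $0<\capa\A<\infty$, and take a minimizing sequence of admissible elements. By Tychonoff's theorem it has a subnet $(\mu_s)$ such that $\mu_s^i\to\zeta^i$ vaguely for every~$i$. Here $\zeta^i\in\mathfrak M^+(\overline{A_i})$ and $m(\zeta^i)\le a_i$. Since $|a|<\infty$, also $\mu_s^\pm\to\zeta^\pm:=\sum_{i\in I^\pm}\zeta^i$ vaguely. Recall that $R\mu_s\to\xi$ in~$\HH$, and put $\gamma^i:=\zeta^i\,\capa\A$.

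Assume $(N)$ and consistency. The nets $(\mu_s^\pm)$ are strongly bounded, so $\zeta^\pm\in\E^+$ and $\kappa(\mu_s^\pm,\nu)\to\kappa(\zeta^\pm,\nu)$ for all $\nu\in\E$. Hence $\xi=\zeta^+-\zeta^-$ and $\omega=R\gamma$. Thus $\gamma$ solves the $\Gamma$-problem and $R\gamma$ solves the $\hat\Gamma$-problem. Theorem~1 is proved.

Assume $(P)$ instead, and let $\tau$ be any measure of the kind described there. For each $\varepsilon>0$ there is a continuous $\varphi$ of compact support with $|\kappa(\cdot,\tau)-\varphi|\le\varepsilon g$ on~$\overline A$. Since $m(\mu_s^\pm)$ and $m(\zeta^\pm)$ are at most $|a|$, the numbers $\kappa(\zeta^\pm,\tau)$ are finite and are the limits of $\kappa(\mu_s^\pm,\tau)$. Therefore $\kappa(\cdot,\zeta^\pm)$ are $\tau$-integrable, and
$$\int\bigl[\kappa(x,\zeta^+)-\kappa(x,\zeta^-)-U^\xi(x)\bigr]\,d\tau(x)=0.$$
Consequently, no such $\tau$ is carried by the set where one of the two potentials is infinite, nor by the set where the integrand is positive, nor by the set where it is negative. By $(P)$, these Borel sets have interior capacity zero. This proves Theorem~4.

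\sect{11. Proof of Theorem 2}

We use pairs of concentric spheres, as in Cartan's example of the incompleteness of~$\E$~\cite{C}. Let either $s_n=1$ for all $n\ge1$, or $s_n=8^n$ for all $n\ge1$. Put
$$r_n:=\frac{s_n}{4^n+2^n},\qquad r_n':=\frac{s_n}{4^n},\qquad d_n:=\frac1{r_n}-\frac1{r_n'}=\frac{2^n}{s_n},\qquad g_n:=s_n^{-1/2}.$$
Let $S_n$ and $S_n'$ be the spheres of radii $r_n$ and $r_n'$ about $(10^n,0,0)$, and let $B_n$ be the closed ball bounded by~$S_n'$. These balls are at mutual distances greater than~$1$. Take the positive plate $A_1:=\bigcup S_n$, the negative plate $A_2:=\bigcup S_n'$, and a continuous $g>0$ equal to $g_n$ on~$B_n$. In the first case we choose $g\equiv1$. In the second, $r_n'-r_n=4^n/(4^n+2^n)\ge2/3$, so ${\rm dist}\,(A_1,A_2)>0$.

Let $\lambda_n$ be the unit uniform distribution on $S_n$ minus that on~$S_n'$. Its potential equals $d_n$ on~$S_n$, lies between $0$ and $d_n$ everywhere, and vanishes outside the interior of~$B_n$. So the $\lambda_n$ are orthogonal, and $\|\lambda_n\|^2=d_n$.

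Since $g_n^2/d_n=2^{-n}$, the measures $\omega_j:=\sum_{n\le j}g_nd_n^{-1}\lambda_n$ converge in $\HH$ to an element $h$ of norm~$1$. We have $U^h=g$ n.\,e.\ in $A_1$ and $U^h=0$ n.\,e.\ in~$A_2$. Hence $h\in\Gamma_\HH$, and $\capa\A\le1$ by Theorem~3. Also $m(\omega_j^\pm)=\|\omega_j\|^2=1-2^{-j}$, which after normalization gives $\capa\A\ge1$.

Suppose $\nu\in\hat\Gamma$, with positive part $\nu^+$. By (\ref{adm1}) and (\ref{adm2}),
$$g_n\le\kappa(\nu,\lambda_n)\le d_n\,\nu^+(B_n).$$
It follows that
$$\kappa(\nu^+,\nu^+)\ge\sum_n\frac{\nu^+(B_n)^2}{2r_n'}\ge\sum_n\frac{g_n^2}{2r_n'd_n^2}=\sum_n\frac12=\infty,$$
a contradiction. Thus $\hat\Gamma=\varnothing$. In particular, $h$ is not the image of a measure from~$\E$, and the Cauchy sequence $(\omega_j)$ has no limit in~$\E(\A)$.

\sect{12. Proof of Theorem 5}

{\bf Lemma 5.} {\it Under the assumptions of Theorem\/~{\rm5}, let $c\in Q$. Then the least norm among all $h\in\HH$ satisfying\/ {\rm(\ref{adm1})} with this $c$ is attained at a measure from~$\E$.}

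\head{Proof.} Let $\nu=\nu^+-\nu^-\in\E$ satisfy~(\ref{adm1}). Let $\E^0$ be the cone of all $\mu\in\E(\A)$ with finitely many nonzero coordinates, each having compact support in its plate. On $\E^0$ put
$$\ell(\mu):=\sum_ic_ia_i^{-1}m(\mu^i),\qquad G(\mu):=\|\mu\|^2-2\ell(\mu).$$
Then (\ref{adm1}) is equivalent to $\langle h,\cdot\rangle\ge\ell$ on~$\E^0$. In particular, $G\ge-\|\nu\|^2$.

We first find a minimizing sequence for $G$ with bounded positive and negative parts. Fix $\mu\in\E^0$ and $\varepsilon>0$, and minimize
$$G_\varepsilon(\lambda):=G(\lambda)+\varepsilon\bigl(\|\lambda^+\|^2+\|\lambda^-\|^2\bigr)$$
over those $\lambda\in\E^0$ for which each $\lambda^i$ is carried by the support of~$\mu^i$. Along a minimizing sequence all coordinates are strongly, hence vaguely, bounded. By consistency, any coordinatewise vague cluster point $\lambda$ is a minimizer.

For $i\in I^\pm$, replace $\lambda^i$ by $\lambda^i-s\lambda^i|_B$, with $B$ Borel, and let $s\downarrow0$. This gives, $\lambda^i$-a.\,e.,
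\begin{equation}\label{var}
(1+\varepsilon)\kappa(\cdot,\lambda^\pm)-\kappa(\cdot,\lambda^\mp)\le c_ia_i^{-1}g\le\kappa(\cdot,\nu^\pm)-\kappa(\cdot,\nu^\mp).
\end{equation}
Put $\rho:=\lambda^++\lambda^-$. The two inequalities
\begin{equation}\label{dom}
\kappa(\cdot,\lambda^\pm)\le\kappa(\cdot,\nu^\pm+s\rho)\quad\mbox{on }\X
\end{equation}
hold for $s=1$. If they hold for some~$s$, then (\ref{var}) yields
$$(1+\varepsilon)\kappa(\cdot,\lambda^\pm)\le\kappa(\cdot,\nu^\pm+s\rho)\quad\lambda^\pm\mbox{-a.\,e.}$$
By the domination principle, (\ref{dom}) then holds for $s/(1+\varepsilon)$. So it holds for arbitrarily small~$s$, and integration against $\lambda^\pm$ gives $\|\lambda^\pm\|\le\|\nu^\pm\|$. Since $G(\lambda)\le G_\varepsilon(\mu)$, with $\mu$ and $\varepsilon$ arbitrary, $G$ has a minimizing sequence $(\lambda_n)$ obeying these bounds.

By the parallelogram identity, $R\lambda_n$ converges to some $\zeta\in\HH$. The cone $\E^+$ is closed and convex in~$\HH$, so along a subsequence $\lambda_n^\pm$ converge weakly to elements of~$\E^+$. Hence $\zeta\in\E$.

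For $\mu\in\E^0$ and $s>0$ we have $G(\lambda_n+s\mu)\ge\inf G$. Letting $n\to\infty$ and then $s\downarrow0$ gives $\langle\zeta,\mu\rangle\ge\ell(\mu)$, so $\zeta$ satisfies~(\ref{adm1}). Likewise, $G(s\lambda_n)\ge\inf G$ for all $s>0$ forces $\lim\ell(\lambda_n)=\|\zeta\|^2$. Therefore every $h$ satisfying (\ref{adm1}) has $\langle h,\zeta\rangle\ge\|\zeta\|^2$, and so $\|h\|\ge\|\zeta\|$. The lemma is proved.\medskip

Write $C:=(C_i)_{i\in I}$. If $C\in Q$, Lemma~5 gives $\zeta\in\hat\Gamma$ with $\|\zeta\|\le\|\omega\|$, so the value $\capa\A$ is attained in~$\hat\Gamma$. Conversely, a measure in $\hat\Gamma$ of energy $\capa\A$ equals $\omega$ by~(\ref{conv}), and then $C\in Q$.

Next let $c\in Q$ and $\sum|c_i-C_i|<\varepsilon<1$. The vector with coordinates $\min\{c_i,C_i\}$ belongs to $Q$, has sum at least $1-\varepsilon$, and satisfies (\ref{adm1}) with $h=\omega$. Lemma~5 gives $\|\hat\Gamma\|\le\|\omega\|/(1-\varepsilon)$. Thus $C\in\overline Q$ implies $\|\hat\Gamma\|^2=\capa\A$.

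Finally, let $\nu_n\in\hat\Gamma$ have constants $c^n\in Q$, and let $\|\nu_n\|^2\to\capa\A$. Then $\nu_n\to\omega$ by~(\ref{conv}). For admissible $\mu$ we have $c_i^n\le\alpha_i\langle\nu_n,\mu^i\rangle$ and $C_i\le\alpha_i\langle\omega,\mu^i\rangle$. Hence, by (\ref{abs}),
$$\sum_i\max\{c_i^n-C_i,0\}\le\|\nu_n-\omega\|\,\|\mu^++\mu^-\|_k+\langle\omega,\mu\rangle-1.$$
As $p(\omega)=1$, the left-hand side tends to zero. Since $\sum_i(c_i^n-C_i)\ge0$, it follows that $c^n\to C$ in~$\ell^1(I)$. This proves Theorem~5.

\sect{13. Proof of Theorem 6}

Let $Z$ be the $R$-image of either space. It is a convex subset of the normed space $\E$, and $\mu^\pm$ are the Jordan parts of~$R\mu$. Put $Z_j:=\{\nu\in Z:\|\nu^+\|\le j\}$ for $j\in\mathbb N$.

Each $Z_j$ is complete. Indeed, let $(R\mu_n)$ be a Cauchy sequence in~$Z_j$. The measures $\mu_n^\pm$ are strongly, hence vaguely, bounded, so a subnet of $(\mu_n)$ converges vaguely in each coordinate to some~$\mu$. As the plates are closed, lower semicontinuity gives $R\mu\in Z_j$. By consistency, $R\mu$ is the limit of $(R\mu_n)$ in~$\HH$.

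Under $(N)$, respectively $(N_0)$, every bounded subset of $Z$ lies in some~$Z_j$. Hence $Z$ is complete.

Conversely, let $Z$ be complete. By Baire's theorem, some $Z_j$ has an interior point $\nu_0$ relative to~$Z$. So there is $s\in(0,1)$ such that $(1-s)\nu_0+s\nu\in Z_j$ for all $\nu\in Z$ with $\|\nu\|\le1$. The positive part of this measure is $(1-s)\nu_0^++s\nu^+$, whence $\|\nu^+\|\le2j/s$.

Given $\tau^\pm$ as in Definition~1, not both zero, split them among the plates and apply this bound to $\nu=(\tau^+-\tau^-)/q$. For $\E(\A,\le\!a,g)$ take
$$q:=\|\tau^+-\tau^-\|+\bigl(m(\tau^+)+m(\tau^-)\bigr)/\min_ia_i,$$
which gives $(N)$. For $\E(\A)$ take $q:=\|\tau^+-\tau^-\|$, which gives $(N_0)$. The proof is complete.

{\small
\begin{thebibliography}{99}
\bibitem{B} N.~Bourbaki, {\it Integration. Chapters 1--6}, Springer, Berlin, 2004.
\bibitem{C} H.~Cartan, Th\'eorie du potentiel newtonien: \'energie, capacit\'e, suites de potentiels, {\it Bull. Soc. Math. France} {\bf 73} (1945), 74--106.
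\bibitem{D} J.~Deny, Les potentiels d'\'energie finie, {\it Acta Math.} {\bf 82} (1950), 107--183.
\bibitem{DF} P.\,D.~Dragnev, B.~Fuglede, D.\,P.~Hardin, E.\,B.~Saff, N.~Zorii, Condensers with touching plates and constrained minimum Riesz and Green energy problems, arXiv:1711.05484.
\bibitem{E} I.~Ekeland, On the variational principle, {\it J. Math. Anal. Appl.} {\bf 47} (1974), 324--353.
\bibitem{F} B.~Fuglede, On the theory of potentials in locally compact spaces, {\it Acta Math.} {\bf 103} (1960), 139--215.
\bibitem{FZ1} B.~Fuglede, N.~Zorii, An alternative concept of Riesz energy of measures with application to generalized condensers, arXiv:1803.11079.
\bibitem{FZ2} B.~Fuglede, N.~Zorii, Various concepts of Riesz energy of measures and application to condensers with touching plates, arXiv:1810.00791.
\bibitem{K} M.~Kishi, Sur l'existence des mesures des condensateurs, {\it Nagoya Math. J.} {\bf 30} (1967), 1--7.
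\bibitem{L} N.\,S.~Landkof, {\it Foundations of Modern Potential Theory}, Springer, Berlin, 1972.
\bibitem{Za} J.~Zabczyk, Stopping games for symmetric Markov processes, {\it Probab. Math. Statist.} {\bf 4} (1984), 185--196.
\bibitem{Z1} N.~Zorii, Interior capacities of condensers in locally compact spaces, arXiv:0902.0396.
\bibitem{Z2} N.~Zorii, Interior capacities of condensers with countably many plates in locally compact spaces, {\it Hiroshima Math. J.} {\bf 40} (2010); see also arXiv:0906.4522.
\bibitem{Z3} N.~Zorii, Condensers with infinitely many touching Borel plates and minimum energy problems, arXiv:1903.08917.
\bibitem{Z4} N.~Zorii, On the theory of capacities on locally compact spaces and its interaction with the theory of balayage, arXiv:2202.01996.
\end{thebibliography}}
\end{document}
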